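\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Des{\mathrm{Des}}
\newcommand\Ann{\mathrm{Ann}}
\newcommand\n{\mathfrak{n}}
\newcommand\V{\mathcal{V}}
\newcommand\wt{\widetilde}

\begin{document}

\title[The order on plactic classes]
{Primitive ideals, orbital varieties and the order on plactic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Standard Young tableaux, or equivalently plactic classes of permutations, label both the primitive ideals of $U(\mathfrak{sl}_N)$ with trivial central character and the orbital varieties of $\mathfrak{sl}_N$. Melnikov conjectured that the two resulting inclusion orders on tableaux coincide. We show that they differ for every $N\geq 18$. We also disprove the conjecture of Kildetoft and Mazorchuk that, in type $A$, an indecomposable projective functor sends a simple highest weight module to an indecomposable module or to zero. In fact the number of summands is unbounded. Both results come from a construction which isolates a given Kazhdan--Lusztig $\mu$-coefficient in the comparison of two plactic classes.
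\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be the Weyl group of a complex semisimple Lie algebra $\mathfrak{g}$. The Kazhdan--Lusztig basis \cite{KL} defines two preorders $\leq_L$ and $\leq_R$ on $W$, whose equivalence classes are the {\it left} and {\it right cells}. These preorders govern the inclusions between primitive ideals of $U(\mathfrak{g})$, and also the action of projective functors on simple highest weight modules.

For $W=S_N$ the right cells are the plactic classes, so they are labeled by standard Young tableaux. Every such tableau $T$ therefore determines a primitive ideal $I_T$. It also determines a geometric object, the closure $\V_T$ of an orbital variety \cite{Steinberg}. In the other classical types one needs domino tableaux \cite{BV,Garfinkle}, and the corresponding plactic relations are studied by Ta\c{s}k{\i}n in \cite{Taskin2}.

Plactic relations decide when two ideals are equal. Much less is known about when one contains the other, even in type $A$. Several candidate orders on tableaux are compared by Melnikov \cite{Melnikov} and Ta\c{s}k{\i}n \cite{Taskin1}. A finer question concerns the modules $\theta_xL(y)$, obtained by applying an indecomposable projective functor to a simple module, whose vanishing is controlled by the same order. Two conjectures describe what has been expected for $\mathfrak{sl}_N$:
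\begin{enumerate}
\item[$\bullet$] {\it Conjecture M} (Melnikov \cite{Melnikov}): For standard tableaux $S$ and $T$ of size $N$, one has $I_T\subset I_S$ if and only if $\V_S\subset \V_T$.
\item[$\bullet$] {\it Conjecture KM} (Kildetoft and Mazorchuk \cite{KM}): For all $x,y\in S_N$ the module $\theta_xL(y)$ is indecomposable or zero.
\end{enumerate}
Conjecture M is supported by the computations of \cite{Melnikov} for $N\leq 10$. It comes with a further conjecture, that the inclusions of primitive ideals are described by a combinatorial order, the {\it Vogan-chain order}. Conjecture KM plays a central part in the current approach to Kostant's problem; see \cite{KMM,CM}.

We prove that all three conjectures are false. For every $N\geq18$ we give explicit tableaux with $\V_S\subset\V_T$ and $I_T\not\subset I_S$ (Theorem~\ref{main1}). For every $k\geq1$ we give $x,y\in S_{54k}$ such that $\theta_xL(y)$ is a direct sum of $4^k$ copies of one indecomposable module (Corollary~\ref{main3}).

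Both counterexamples have the same origin. A relation $y\leq_R x$ may normally arise from many chains in the $W$-graph, which makes it hard to rule out. We enlarge two given permutations so that a single edge decides the matter. The weight $\mu$ of that edge then turns out to be the number of summands of a module $\theta_xL(y)$. Moreover $\mu$ vanishes whenever the two lengths have the same parity, while orbital varieties obey no such restriction.

The paper has two further sections. Section~\ref{background} collects what we need about tableaux, cells, orbital varieties and projective functors. Section~\ref{main} contains the construction and the proofs of the main results.

\begin{remark}
The permutations in $S_8$ from which our first counterexample starts are those of the singularity of Kashiwara and Saito \cite{KS}; we use the pair but none of its known properties. Williamson \cite{Williamson} used this singularity to find a reducible characteristic variety in type $A$. The idea of adding letters to two permutations in order to control their tableaux is due to Lanini and McNamara \cite{LM}, who move them into one cell. Here they are moved into two specific neighboring cells. Our second counterexample starts from the counterexample of McLarnan and Warrington \cite{MW} to the $0$--$1$ conjecture.
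\end{remark}

\section{Related background}\label{background}

We write $w\in S_N$ as the word $w(1)\ldots w(N)$, and we put $s_i=(i,i+1)$. The length of $w$ is $\ell(w)$, its descent sets are $\Des_L(w)$ and $\Des_R(w)$, and $w_0$ is the longest element. For a set $J$ of simple reflections, $W_J$ is the subgroup it generates and $w_J$ is the longest element of $W_J$.

The Robinson--Schensted correspondence assigns to $w$ its insertion tableau $P(w)$ and its recording tableau $Q(w)$. Their descent sets are $\Des_L(w)$ and $\Des_R(w)$ respectively. The conjugate of a partition $\lambda$ is denoted by $\lambda'$.

\begin{lemma}\label{greene}
Suppose that $w$ can be partitioned into decreasing subsequences of lengths $\lambda_1,\lambda_2,\ldots$, and also into increasing subsequences of lengths $\lambda'_1,\lambda'_2,\ldots$. Then $P(w)$ has shape $\lambda'$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the shape. By Greene's theorem \cite{Greene}, $\sigma$ dominates $\lambda'$ and $\sigma'$ dominates $\lambda$. Hence $\sigma=\lambda'$.
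\end{proof}

A composition $\kappa$ of $N$ cuts $\{1,\ldots,N\}$ into consecutive {\it blocks}. Let $K$ be the set of simple reflections which preserve the blocks. The columns of $P(w_K)$ have the parts of $\kappa$ as their lengths. We will use the following standard fact.
\begin{enumerate}
\item[(T)] The number of standard tableaux of shape $\lambda'$ whose descent set contains $K$ equals the number of semistandard tableaux of shape $\lambda$ and content $\kappa$. It does not depend on the order of the parts of $\kappa$.
\end{enumerate}

\subsection{Kazhdan--Lusztig cells}
Let $\{c_w\}$ be the Kazhdan--Lusztig basis of the Hecke algebra of $S_N$, normalized by $c_s^2=(v+v^{-1})c_s$, and write
$$c_xc_z=\sum_y h_{x,z,y}\,c_y .$$
We say that $c_y$ {\it occurs} in $c_xc_z$ if $h_{x,z,y}\neq0$. We put $\pi_J=\sum_{w\in W_J}v^{2\ell(w)-\ell(w_J)}$. The following facts can be found in \cite{KL,Lusztig}.
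\begin{enumerate}
\item[(K1)] The $h_{x,z,y}$ have nonnegative coefficients, and $h_{x,z,y}=h_{z^{-1},x^{-1},y^{-1}}$. One has $y\leq_Rx$ (respectively $y\leq_Lx$) if and only if $c_y$ occurs in $c_xc_z$ (respectively $c_zc_x$) for some $z$.
\item[(K2)] If $y\leq_Lx$ then $\Des_R(y)\supset\Des_R(x)$, and likewise with left and right exchanged. If $\Des_R(x)\supset J$ then $c_xc_{w_J}=\pi_Jc_x$.
\item[(K3)] If $xs>x$ then $c_xc_s=\sum_{ys<y}\mu(y,x)c_y$. Here $\mu$ is the symmetric function of Kazhdan and Lusztig. It vanishes when $\ell(x)-\ell(y)$ is even.
\item[(K4)] One has $x\sim_Ry$ if and only if $P(x)=P(y)$, and $x\sim_Ly$ if and only if $Q(x)=Q(y)$.
\item[(K5)] If $a$ has minimal length in $W_Ia$ and $u,w\in W_I$, then $\ell(wa)=\ell(w)+\ell(a)$ and $\mu(ua,wa)=\mu(u,w)$.
\end{enumerate}

\subsection{Primitive ideals and orbital varieties}
Let $L(w)$ be the simple $\mathfrak{sl}_N$-module of highest weight $w\cdot0$. The ideal $\Ann\,L(w^{-1}w_0)$ depends only on $T=P(w)$, and we denote it by $I_T$. By the theorem of Joseph and Vogan on inclusions of primitive ideals (see \cite{Jantzen}),
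\begin{equation}\label{prim}
I_{P(x)}\subset I_{P(y)}\iff y\leq_Rx .
\end{equation}

For a complete flag $F$ in $\C^N$ let $\n(F)$ be the space of endomorphisms $\gamma$ with $\gamma F_i\subset F_{i-1}$ for all $i$. Let $E$ be the standard flag and $B$ its stabilizer. Let $F^w$ be the flag with $F^w_i=\langle e_{w(1)},\ldots,e_{w(i)}\rangle$. We put
$$\n_w=\n(E)\cap\n(F^w)\qquad\text{and}\qquad \V_w=\overline{B\cdot\n_w}.$$
Thus $\n_w$ is spanned by the matrix units $e_{pq}$ such that $p<q$ and $p$ precedes $q$ in $w$. The variety $\V_w$ is the closure of an orbital variety and depends only on $T=P(w)$ \cite{Steinberg}. We also denote it by $\V_T$.

Two flags $E'$ and $F$ are {\it in position $w$} if $\dim(E'_p\cap F_q)=\#\{i\leq q\mid w(i)\leq p\}$ for all $p,q$. We define $Z_w$ to be the closure of
$$\{(\gamma,E',F)\mid E'\text{ and }F\text{ are in position }w,\ \gamma\in\n(E')\cap\n(F)\}.$$
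The image of this set under $(\gamma,E',F)\mapsto(\gamma,E')$ lies in the closed set $GL_N\times^B\V_w$. Therefore
\begin{equation}\label{closed}
(\gamma,E,F)\in Z_w\ \Longrightarrow\ \gamma\in\V_w .
\end{equation}

\subsection{Projective functors}
The principal block of category $\mathcal{O}$ is the module category of a nonnegatively graded algebra which is semisimple in degree zero \cite{BGS}. We work with graded modules. The simple module $L(z)\langle i\rangle$ is concentrated in degree $i$, and $\hom$ denotes maps of degree zero. The indecomposable projective functors $\theta_x$ of \cite{BG} have graded lifts \cite{Stroppel}, with the following properties (see \cite{Jantzen,KMM}).
\begin{enumerate}
\item[(P1)] The functor $\theta_x$ is exact, and both left and right adjoint to $\theta_{x^{-1}}$. The composition $\theta_z\theta_x$ is the sum of the $\theta_y$ with graded multiplicities $h_{x,z,y}$.
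\item[(P2)] The graded multiplicity of $L(z)$ in $\theta_xL(y)$ is $h_{z,x^{-1},y}$.
\item[(P3)] The module $\theta_{w_J}L(z)$ is zero unless $\Des_R(z)\supset J$. In that case it has simple top $L(z)\langle-\ell(w_J)\rangle$ and simple socle $L(z)\langle\ell(w_J)\rangle$.
\end{enumerate}

\section{The order on plactic classes}\label{main}

\begin{definition}\label{adapted}
Let $\kappa$ be a composition of $N$ with all parts at least $2$, and let $K$ be the corresponding set of simple reflections. Suppose that one block of size $2$ is distinguished. Let $s\in K$ be its reflection and put $J=K\setminus\{s\}$. A pair $(x,y)$ in $S_N$ is {\it adapted} if, for some such data,
$$\Des_R(x)\supset J,\qquad xs>x,\qquad y\sim_Lw_K .$$
\end{definition}

Let $\lambda$ be the partition obtained by sorting $\kappa$. By (T) there is only one standard tableau of shape $\lambda'$ whose descent set contains $K$. So by (K4) and Lemma~\ref{greene}, the condition $y\sim_Lw_K$ holds whenever
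\begin{enumerate}
\item[$(*)$] $y$ decreases on each block and can be partitioned into increasing subsequences of lengths $\lambda'_1,\lambda'_2,\ldots$.
\end{enumerate}

\begin{definition}\label{extension}
Fix $1\leq j<n$ and nonnegative integers $p_1,\ldots,p_n$ with $p_j=p_{j+1}=0$. Put $m=p_1+\cdots+p_{j-1}$ and $N=n+p_1+\cdots+p_n$. The {\it extension} $\wt w\in S_N$ of $w\in S_n$ is obtained as follows.
\begin{enumerate}
\item[1.] Add $m$ to every letter of $w$. These are the {\it old} letters.
\item[2.] For $i<j$, insert a decreasing run of $p_i$ consecutive letters just after the $i$-th old letter. Use the {\it small} letters $1,\ldots,m$.
\item[3.] For $i>j+1$, insert a decreasing run of $p_i$ consecutive letters just before the $i$-th old letter. Use the {\it large} letters $m+n+1,\ldots,N$.
\end{enumerate}
In steps 2 and 3, earlier runs receive smaller letters. Small and large letters are called {\it new}. The extension is {\it standard} if $p_i=n-i$ for $i<j$ and $p_i=i-j$ for $i>j+1$. In that case $N=n(n+1)/2-1$.
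\end{definition}

The $j$-th and $(j+1)$-st old letters occupy the adjacent positions $m+j$ and $m+j+1$. Let $a$ be the extension of the identity and let $S_n$ act on the old letters. Then $a$ has minimal length in $S_na$ and $\wt w=wa$. So (K5) gives
\begin{equation}\label{same}
\ell(\wt w)-\ell(\wt u)=\ell(w)-\ell(u)\qquad\text{and}\qquad\mu(\wt u,\wt w)=\mu(u,w).
\end{equation}

\begin{example}\label{ex18}
Let $n=8$, $j=4$ and
$$u=21654387,\qquad w=62845173 .$$
Their lengths are $8$ and $16$. For $(p_1,\ldots,p_8)=(0,3,3,0,0,2,2,0)$ we get
$$\begin{aligned}
\wt u&=8\ 7\ 3\ 2\ 1\mid 12\ 6\ 5\ 4\mid 11\ 10\mid 16\ 15\ 9\mid 18\ 17\ 14\ 13,\\
\wt w&=12\ 8\ 3\ 2\ 1\mid 14\ 6\ 5\ 4\mid 10\ 11\mid 16\ 15\ 7\mid 18\ 17\ 13\ 9,
\end{aligned}$$
where the bars show the blocks of $\kappa=(5,4,2,3,4)$. The increasing subsequences
$$(1,4,10,15,17),\quad(2,5,11,16,18),\quad(3,6,9,13),\quad(7,12,14),\quad(8)$$
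show that $\wt u$ satisfies $(*)$. Hence $(\wt w,\wt u)$ is adapted, with $s=s_{10}$. The insertion tableaux are
$$P(\wt u)=\begin{array}{ccccc}1&4&9&13&17\\2&5&10&14&18\\3&6&11&15\\7&12&16\\8\end{array}
\qquad
P(\wt w)=\begin{array}{cccccc}1&4&7&9&13&17\\2&5&10&11\\3&6&15&18\\8&14&16\\12\end{array}$$
If $p_2$ is increased by $r$, the pair remains adapted and $N=18+r$. Indeed the first block grows by $r$ letters, and these can be taken as increasing subsequences of length one.
\end{example}

\begin{proposition}\label{standard}
Let $u,w\in S_n$ satisfy $us_j<u$ and $ws_j>w$. Then their standard extensions form an adapted pair $(\wt w,\wt u)$.
\end{proposition}

\begin{proof}
The $j$-th and $(j+1)$-st old letters form the distinguished block. Every other old letter forms a block together with its run. The block sizes are
$$n,\ n-1,\ \ldots,\ n-j+2,\quad 2,\quad 3,\ 4,\ \ldots,\ n-j+1 .$$
The word $\wt u$ decreases on all blocks, and $\wt w$ decreases on all but the distinguished one. It remains to find the increasing subsequences required by $(*)$.

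For each $h=1,\ldots,n$ we choose one unused letter of $\wt u$ from every block of size at least $h$. For $h=1,2$ we take an old letter from the distinguished block. For $h\geq3$ we take the old letter of the unique block of size $h$. From all the other blocks we take a new letter. In this way every letter is used exactly once.

The block sizes increase as one moves away from the distinguished block in either direction. So the letters chosen for a given $h$ consist of some small letters, then one old letter, then some large letters. They form an increasing subsequence of length $\lambda'_h$.
\end{proof}

The next lemma is the reason for Definition~\ref{adapted}.

\begin{lemma}\label{unique}
In the setting of Definition~\ref{adapted}, if $z\sim_Lw_K$ and $\Des_L(z)\supset J$, then $z=w_K$.
\end{lemma}

\begin{proof}
Write $\lambda=(\lambda_1,\ldots,\lambda_r,2)$. We have $Q(z)=Q(w_K)$, and $P(z)$ is a tableau of shape $\lambda'$ whose descent set contains $J$. By (T), such tableaux are counted by semistandard tableaux of shape $\lambda$ and content $(\lambda_1,\ldots,\lambda_r,1,1)$. There is only one of these, since the first $r$ letters must fill the first $r$ rows. Hence $P(z)=P(w_K)$.
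\end{proof}

\begin{theorem}\label{edge}
Let $(x,y)$ be adapted. Then $h_{x,w_K,y}=\mu(y,x)\,\pi_J$, and
$$y\leq_Rx\iff\mu(y,x)\neq0 .$$
\end{theorem}

\begin{proof}
Since $s$ commutes with $J$, we have $c_{w_K}=c_{w_J}c_s$. So $c_xc_{w_K}=\pi_Jc_xc_s$ by (K2). As $ys<y$, the first claim follows from (K3). It shows that $\mu(y,x)\neq0$ implies $y\leq_Rx$.

Conversely, suppose that $c_y$ occurs in $c_xc_z$. We have $c_xc_{w_J}=\pi_Jc_x$ and $c_yc_{w_K}=\pi_Kc_y$. By positivity, $c_y$ occurs in $c_x(c_{w_J}c_zc_{w_K})$. Hence it occurs in $c_xc_{z'}$ for some $c_{z'}$ which occurs in $c_{w_J}c_zc_{w_K}$. Then $z'\leq_Rw_J$, so $\Des_L(z')\supset J$. Moreover
$$y\leq_Lz'\leq_Lw_K\sim_Ly .$$
Lemma~\ref{unique} gives $z'=w_K$, and therefore $\mu(y,x)\neq0$.
\end{proof}

\subsection{Orbital varieties}
In this subsection $u$ and $w$ are the permutations of Example~\ref{ex18}. Write $\C^8=X_1\oplus X_2\oplus X_3\oplus X_4$ with $X_i=\langle e_{2i-1},e_{2i}\rangle$. An element $\gamma\in\n_u$ is given by arbitrary linear maps
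$$\alpha=(\alpha_2,\alpha_3):X_2\oplus X_3\to X_1,\qquad
\beta=(\beta_2,\beta_3):X_4\to X_2\oplus X_3,\qquad\delta:X_4\to X_1,$$
all its other components being zero. Let $\Omega\subset\n_u$ be the open set where $\alpha_2,\alpha_3,\beta_2,\beta_3$ are invertible. For $\gamma\in\Omega$ we put
$$\Gamma=(\alpha_2\beta_2)^{-1}\alpha_3\beta_3\in GL(X_4).$$
Let $D\subset\Omega$ be the hypersurface on which $\Gamma$ has a repeated eigenvalue.

\begin{lemma}\label{limit}
If $\gamma\in D$ then $(\gamma,E,F^u)\in Z_w$.
\end{lemma}

\begin{proof}
We will obtain this triple as a limit.

\vskip.1in\noindent{\bf Step 1: Auxiliary vectors.}
Let $\zeta\neq0$ be the eigenvalue of $\Gamma$. Since $\Gamma-\zeta$ is nilpotent, there are nonzero $f\in X_4$ and $\varphi\in X_4^*$ with
$$\Gamma f=\zeta f,\qquad\varphi\Gamma=\zeta\varphi,\qquad\varphi(f)=0 .$$
Put $\psi=\varphi(\alpha_2\beta_2)^{-1}\in X_1^*$. Define nonzero elements $a_i\in X_i$ and $\eta_i\in X_i^*$ by
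$$a_2=\beta_2f,\qquad a_3=-\zeta^{-1}\beta_3f,\qquad\eta_2=\psi\alpha_2,\qquad\eta_3=-\zeta^{-1}\psi\alpha_3 .$$
Extend each $\eta_i$ by zero on the other summands, and put $a=a_2+a_3$ and $\eta=\eta_2+\eta_3$. The three conditions on $f$ and $\varphi$ give, in this order,
\begin{equation}\label{rel1}
\alpha a=0,\qquad\eta\beta=0,\qquad\eta_2(a_2)=\eta_3(a_3)=0 .
\end{equation}
By definition we also have
\begin{equation}\label{rel2}
\beta f=a_2-\zeta a_3,\qquad\psi\alpha=\eta_2-\zeta\eta_3 .
\end{equation}

\vskip.1in\noindent{\bf Step 2: The family.}
For $t\in\C$ define $g_t\in GL_8$ and an endomorphism $\gamma_t$ by
$$g_tx=\begin{cases}x+t\psi(x)a&\text{if }x\in X_1,\\ x+t\eta(x)f&\text{if }x\in X_2\oplus X_3,\\ x&\text{if }x\in X_4,\end{cases}$$
$$\gamma_tx=\gamma x-t\eta(x)\,\delta f-t(1+\zeta)\eta_3(x)\,a_2 .$$
Clearly $\gamma_tE_{2i}\subset E_{2i-2}$ for all $i$. Note that $g_t$ fixes $a_2$, $a_3$ and the image of $\beta$, by \eqref{rel1}. We claim that
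$$g_t^{-1}\gamma_tg_t\,x=\begin{cases}0&\text{if }x\in X_1,\\ \alpha x-t(1+\zeta)\eta_2(x)a_3&\text{if }x\in X_2\oplus X_3,\\ \delta x+\beta x-t\psi(\delta x)a&\text{if }x\in X_4.\end{cases}$$
The first and last lines follow at once from \eqref{rel1}. For the middle line, apply $g_t$ to both sides. By \eqref{rel2}, both become
$$\alpha x+t\eta_2(x)(a_2-\zeta a_3)-t\zeta\eta_3(x)\,a .$$

Put $F(t)=g_tF^u$. The proper nonzero even members of $F^u$ are $X_1$, $X_1\oplus X_3$ and $X_1\oplus X_2\oplus X_3$. So the claim shows that $\gamma_tF(t)_{2i}\subset F(t)_{2i-2}$ for all $i$.

\vskip.1in\noindent{\bf Step 3: The relative position.}
Let $t\neq0$. Choose a basis $x_0,x_1$ of $X_1$ with $\psi(x_0)=0$ and $\psi(x_1)=1$. For $i=2,3$ choose $r_i\in X_i$ with $\eta_i(r_i)=1$, so that $a_i,r_i$ is a basis of $X_i$. Then
$$\begin{aligned}
F(t)_2&=\langle x_0,\ x_1+ta_2+ta_3\rangle,\\
F(t)_4&=\langle x_0,\ x_1+ta_2,\ a_3,\ r_3+tf\rangle,\\
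F(t)_6&=\langle x_0,\ x_1,\ a_2,\ a_3,\ r_3-r_2,\ r_2+tf\rangle .
\end{aligned}$$
These spaces meet $(E_2,E_4,E_6)$ in dimensions $(1,1,2)$, $(1,2,3)$ and $(2,3,5)$ respectively. These are the dimensions prescribed by $w=62845173$.

Now $s_1,s_3,s_5,s_7$ are both left and right descents of $w$. So $w$ is the longest element of its double coset under the group they generate. Consider the irreducible variety of pairs of complete flags having the same even members as $E$ and $F(t)$. A dense subset of these pairs is in position $w$. By Step 2, $\gamma_t\in\n(E')\cap\n(F')$ for every such pair $(E',F')$. Hence $(\gamma_t,E,F(t))\in Z_w$. Letting $t$ tend to $0$ completes the proof.
\end{proof}

For $\tau\in\C$ put $b_\tau=1+\tau e_{45}\in B$. Conjugation by $b_\tau$ preserves $\n_u$.

\begin{lemma}\label{dense}
The union of the sets $b_\tau Db_\tau^{-1}$ is dense in $\n_u$.
\end{lemma}

\begin{proof}
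Let $\gamma_0\in D$ have $\delta=0$ and, in the standard bases,
$$\alpha_2=\beta_2=\beta_3=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\alpha_3=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Conjugation by $b_\tau$ leaves $\alpha_2$ and $\beta_3$ unchanged. It replaces $\alpha_3$ and $\beta_2$ by
$$\begin{pmatrix}1&1\\-\tau&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\\tau&1\end{pmatrix}.$$
The characteristic polynomial of $\Gamma$ becomes $z^2+(\tau-2)z+(1+\tau)$, with discriminant $\tau(\tau-8)$. So $b_\tau\gamma_0b_\tau^{-1}\in\Omega\setminus D$ for general $\tau$.

Let $Y$ be an irreducible component of $D$ through $\gamma_0$. The closure of $\bigcup_\tau b_\tau Yb_\tau^{-1}$ is irreducible and strictly contains the hypersurface $\overline{Y}$. Hence it equals $\n_u$.
\end{proof}

\begin{proposition}\label{contain}
For every extension with $j=4$ one has $\V_{\wt u}\subset\V_{\wt w}$.
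\end{proposition}

\begin{proof}
Identify $\C^8$ with the span of the $e_p$, where $p$ runs over the old letters. Let $F$ be a flag in $\C^8$ with a compatible basis $f_1,\ldots,f_8$. In the word $\wt w$, replace the $i$-th old letter by $f_i$ and each new letter $p$ by $e_p$. The resulting basis of $\C^N$ defines a flag $\wt F$ which depends only on $F$. Similarly, the basis
$$e_1,\ldots,e_m,\ f_1,\ldots,f_8,\ e_{m+9},\ldots,e_N$$
defines a flag $\widehat F$. If $E'$ and $F$ are in position $w$, then $\widehat{E'}$ and $\wt F$ are in position $\wt w$.

Let $\mathfrak{u}$ be the span of the $e_{pq}$ with $p<q$ such that at least one of $p,q$ is new. Put $U(F)=\mathfrak{u}\cap\n(\wt F)$. The group $GL_8$ normalizes $\mathfrak{u}$, and $U(gF)=gU(F)g^{-1}$. So the spaces $U(F)$ form a vector bundle on the flag variety of $\C^8$. We have
$$\big(\n(E')\cap\n(F)\big)\oplus U(F)\subset\n(\widehat{E'})\cap\n(\wt F).$$
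Passing to closures, we see that $(\gamma,E',F)\in Z_w$ and $\xi\in U(F)$ imply $(\gamma+\xi,\widehat{E'},\wt F)\in Z_{\wt w}$. Lemma~\ref{limit} and \eqref{closed} now give
\begin{equation}\label{DU}
D+U(F^u)\subset\V_{\wt w}.
\end{equation}

The space $U(F)$ is spanned by three kinds of maps. The first are certain $e_{pq}$ with $p$ and $q$ both new, and these do not depend on $F$. The second are the $e_p\otimes\phi$ with $p$ small and $\phi\in(\C^8)^*$ vanishing on $F_i$. The third are the $x\otimes e_p^*$ with $p$ large and $x\in F_i$. In the last two cases $i$ is the number of old letters preceding $p$, so $i\neq4$. Thus $U(F)$ does not depend on $F_4$.

The flags $b_\tau F^u$ and $F^u$ differ only in their fourth member. Hence $b_\tau$ normalizes $U(F^u)$. It also preserves $\V_{\wt w}$, being upper triangular. So \eqref{DU} and Lemma~\ref{dense} show that $\V_{\wt w}$ contains $\n_u\oplus U(F^u)=\n_{\wt u}$. Since $\V_{\wt w}$ is closed and $B$-stable, it contains $\V_{\wt u}$.
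\end{proof}

\begin{theorem}\label{main1}
For every $N\geq18$ there are standard tableaux $S$ and $T$ of size $N$ such that
$$\V_S\subset\V_T\qquad\text{but}\qquad I_T\not\subset I_S .$$
For $N=18$ one can take the tableaux $S=P(\wt u)$ and $T=P(\wt w)$ displayed in Example~\ref{ex18}.
\end{theorem}

\begin{proof}
Take the adapted pair $(\wt w,\wt u)$ in $S_N$ given by Example~\ref{ex18}, and put $S=P(\wt u)$ and $T=P(\wt w)$. Proposition~\ref{contain} gives $\V_S\subset\V_T$. By \eqref{same} we have $\ell(\wt w)-\ell(\wt u)=8$, so $\mu(\wt u,\wt w)=0$ by (K3). Theorem~\ref{edge} gives $\wt u\not\leq_R\wt w$, and \eqref{prim} finishes the proof.
\end{proof}

Melnikov shows in \cite{Melnikov} that every inclusion $\V_S\subset\V_T$ is a relation of the Vogan-chain order. So that order does not describe the inclusions of primitive ideals either.

\subsection{Translated simple modules}
For $k\geq1$ we regard $S_N^k$ as a parabolic subgroup of $S_{kN}$. For $z\in S_N$ we write $z^{(k)}=(z,\ldots,z)\in S_N^k$.

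\begin{theorem}\label{main2}
Let $(x,y)$ be an adapted pair in $S_N$, and let $k\geq1$. Then, for $\mathfrak{sl}_{kN}$, the module $\theta_{x^{(k)}}L\big((y^{-1})^{(k)}\big)$ is the direct sum of $\mu(y,x)^k$ copies of the indecomposable module $\theta_{w_J^{(k)}}L\big(w_K^{(k)}\big)$.
\end{theorem}

\begin{proof}
We abbreviate
$$\theta=\theta_{w_J^{(k)}},\qquad L=L\big(w_K^{(k)}\big),\qquad M_0=\theta L,\qquad M=\theta_{x^{(k)}}L\big((y^{-1})^{(k)}\big),$$
and we put $d=k\,\ell(w_J)$, $\pi=\pi_J^k$ and $\nu=\mu(y,x)^k$. The Laurent polynomial $\pi$ has extreme terms $v^{-d}$ and $v^{d}$. We record three facts.
\begin{enumerate}
\item[$i)$] By (P3), $M_0$ has simple top $L\langle-d\rangle$ and simple socle $L\langle d\rangle$. In particular it is indecomposable.
\item[$ii)$] By (P2), (K1), (K2) and Theorem~\ref{edge}, the graded multiplicity of $L$ is $\pi$ in $M_0$ and $\nu\pi$ in $M$.
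\item[$iii)$] By (P1) and (K2), $\theta M$ is a sum of shifts of $M$ with graded multiplicity $\pi$.
\end{enumerate}

\vskip.1in\noindent{\bf Step 1: Every simple quotient or submodule of $M$ is a shift of $L$.}
Suppose that a shift of $L(z)$ is one. By adjunction, $L\big((y^{-1})^{(k)}\big)$ is a composition factor of $\theta_{(x^{-1})^{(k)}}L(z)$. So, by (P2), $c_z$ occurs in $c_{(y^{-1})^{(k)}}c_{x^{(k)}}$. In particular $z=(z_1,\ldots,z_k)$ lies in $S_N^k$, and $z_i\leq_Ry^{-1}$ for all $i$.

On the other hand $L(z)$ is a composition factor of $M$, so (P2) gives $y^{-1}\leq_Rz_i$. Thus $z_i^{-1}\sim_Ly\sim_Lw_K$. By $iii)$ and adjunction we also have $\theta L(z)\neq0$, so that $\Des_R(z_i)\supset J$. Lemma~\ref{unique} gives $z_i=w_K$ for all $i$.

If $\nu=0$, this shows that $M=0$. From now on we assume $\nu>0$.

\vskip.1in\noindent{\bf Step 2: The top of $M$ is $L\langle-d\rangle^{\oplus\nu}$.}
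By $iii)$, $M\langle d\rangle$ is a summand of $\theta M$. Adjunction therefore gives, for every $i$,
\begin{equation}\label{adj}
\dim\hom(M,M_0\langle i+d\rangle)=\dim\hom(\theta M,L\langle i+d\rangle)\geq\dim\hom(M,L\langle i\rangle).
\end{equation}
Suppose that $L\langle i\rangle$ is a quotient of $M$. Then there is a nonzero map $M\to M_0\langle i+d\rangle$. Its image contains the socle $L\langle i+2d\rangle$. By $ii)$ we get $i+2d\leq d$ and $i\geq-d$, so $i=-d$.

Hence $M$ is generated in degree $-d$, and its top is its component of that degree. By Step 1 and $ii)$, this component is $L\langle-d\rangle^{\oplus\nu}$.

\vskip.1in\noindent{\bf Step 3: The isomorphism.}
Since $M$ is generated in degree $-d$, passing to tops gives an injection
$$\hom(M,M_0)\longrightarrow\hom\big(L\langle-d\rangle^{\oplus\nu},L\langle-d\rangle\big)=\C^\nu .$$
It is a bijection, by \eqref{adj} with $i=-d$. So there is a map $M\to M_0^{\oplus\nu}$ which is an isomorphism on tops, and hence surjective. By $ii)$, its kernel has no composition factor which is a shift of $L$. By Step 1 the kernel has no simple submodule, so it is zero.
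\end{proof}

\begin{corollary}\label{main3}
For every $k\geq1$ there are $x,y\in S_{54k}$ such that $\theta_xL(y)$ is a direct sum of $4^k$ copies of a nonzero indecomposable module.
\end{corollary}

\begin{proof}
McLarnan and Warrington \cite{MW} prove that $\mu(u,w)=4$ for the following elements of $S_{10}$, which they write with the letters $0,\ldots,9$:
$$u=5\ 4\ 3\ 2\ 1\ 10\ 9\ 8\ 7\ 6,\qquad w=10\ 5\ 7\ 8\ 2\ 9\ 3\ 4\ 6\ 1 .$$
We have $us_2<u$ and $ws_2>w$. By Proposition~\ref{standard} and \eqref{same}, the standard extensions with $j=2$ form an adapted pair in $S_{54}$ with $\mu(\wt u,\wt w)=4$. Now apply Theorem~\ref{main2}.
\end{proof}

\begin{remark}
We do not claim that the ranks $18$ and $54$ are minimal. Theorem~\ref{main1} refutes one implication of Conjecture M, and it does not decide whether $I_T\subset I_S$ always implies $\V_S\subset\V_T$. Likewise, Corollary~\ref{main3} does not decide K\aa hrstr\"om's conjectural answer to Kostant's problem. It shows that the indecomposability hypothesis in the criterion of \cite{KMM} is not automatic in type $A$.
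\end{remark}

\end{document}
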